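# Integrators that conserve both energy and volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine whether a numerical method that samples the Hamiltonian at finitely many points can conserve energy and phase-space volume simultaneously. For Newton's equations $\ddot x=-K\nabla W(x)$ with at least two degrees of freedom, it can. We construct reversible methods of every order that conserve the exact energy and the exact volume for every smooth potential. For general Hamiltonians it cannot, in any dimension, which proves a conjecture of Tupper. The obstruction persists for modified energies and measures of the kind conserved by Kahan's method. It also persists for algebraic methods applied to generic polynomial Hamiltonians of high degree.

## 1. Introduction

A Hamiltonian flow on $\mathbb R^{2n}$ conserves the energy $H$ and Lebesgue measure, and hence every measure $f(H)\,dx\,dp$. Symplectic integrators conserve volume and discrete gradient methods conserve energy [6], but conserving both has proved difficult. The question matters in molecular dynamics [14] and in Hamiltonian Monte Carlo [9]. The principal case is

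$$H(x,p)=\tfrac12p^\top Kp+W(x),\qquad x,p\in\mathbb R^n, \tag{1}$$

with $K$ constant, symmetric and nonsingular.

### Previous results

Celledoni, McLachlan, Owren and Quispel [1] showed that Kahan's birational method conserves a modified energy and a modified measure when $H$ is cubic. McLachlan, McLaren and Quispel [10], extending the case $n=1$ of Hone and Quispel [7], obtained the same for (1) with $\deg W\le4$, using polarization. Suris [13] gave an algebraic explanation of these integrals. Gießing and Suris [5] extended them to equations of order $m$ with potentials of degree $m+2$, which for Newton's equations is still degree four.

The exact energy and volume can be conserved for special Hamiltonians that split into exactly solvable planar systems [11]. Chartier and Faou [2] apply this to a piecewise polynomial approximation of $H$, and conserve that approximation.

On the negative side, Ge and Marsden [4] showed that, in the absence of other integrals, a *symplectic* energy-conserving method is the exact flow up to a change of time. Volume conservation is weaker than symplecticity when $n>1$. Tupper [14] proved that for $n=1$ no method using finitely many evaluations conserves both energy and area, even for Hamiltonians of the form (1). For fixed $n>1$ he proved nonexistence only under additional decoupling assumptions on the method, and conjectured it in general.

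### New results

A *method* for a class of smooth Hamiltonians assigns to each $H$ and step size $h$ a partially defined map $\Phi_h^H$ of $\mathbb R^{2n}$.

**Definition.** A method is *finite* if, whenever $\Phi_h^H(y)$ is defined, there is a finite set $Q$ with the following property. If $\tilde H$ in the class has the same Taylor series as $H$ at each point of $Q$, and $\Phi_h^{\tilde H}(y)$ is defined, then $\Phi_h^{\tilde H}(y)=\Phi_h^H(y)$.

This is a slight weakening of Tupper's notion of a "computationally reasonable" method. It includes explicit and implicit Runge–Kutta methods, Taylor methods and projection methods. It excludes exact quadrature. The set $Q$ may depend arbitrarily on $(H,h,y)$.

Write $X_H$ for the Hamiltonian vector field, $\varphi_h$ for its flow, and $R(x,p)=(x,-p)$. Our main result is the following.

**Theorem 1.** *Let $n\ge2$ and $r\ge1$, and fix $K$. There is a finite method $\Phi_h$ for the Hamiltonians (1), $W\in C^\infty(\mathbb R^n)$, with the following properties.*

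*The equations of one step involve $W$ and its derivatives of order at most two, at a number of points bounded in terms of $n$ and $r$. For every $W$ and every bounded open $\Omega\subset\mathbb R^{2n}$ there are $h_0,C>0$ such that, for $|h|\le h_0$, the map $\Phi_h$ is defined and smooth on $\Omega$, and there*

$$H\circ\Phi_h=H,\qquad \det D\Phi_h=1,\qquad |\Phi_h-\varphi_h|\le C|h|^{r+1},$$

$$\Phi_{-h}\circ\Phi_h=\mathrm{id},\qquad R\circ\Phi_h\circ R=\Phi_{-h}.$$

*The constants depend on $W$ only through bounds on finitely many derivatives near the projection of $\Omega$. If $W$ has compact support, one may also take $\Omega=\{|p|<P\}$.*

We call the last two identities *symmetry* and *reversibility*. Each compact sublevel set of $H$ is therefore mapped bijectively onto itself for small $h$. By Tupper's theorem, the hypothesis $n\ge2$ is necessary.

For definite $K$ the method of Theorem 1 is implicit. There are also methods in closed form.

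**Theorem 2.** *Let $n\ge2$.*

*(a) If $K$ is indefinite, the method of Theorem 1 can be chosen explicit and globally defined for every $h$. For a polynomial $W$ of any degree it is a polynomial automorphism of $\mathbb R^{2n}$. For definite $K$ and polynomial $W$, the same construction gives polynomial automorphisms of $\mathbb C^{2n}$.*

*(b) If $K=I$ and $\Lambda>0$, formula (4) below is an explicit, symmetric, reversible, second-order method on $D=\{0<p_1^2+p_2^2<\Lambda^2\}$ that conserves $H$ and volume exactly. One step uses at most five new values of $W$ and one gradient.*

For general Hamiltonians we use Tupper's weak notion of conservation. Call $\Phi_h^H$ *conservative* on an open set $U$ if it is defined and continuous there, conserves $H$, and satisfies $|\Phi_h^H(A)|=|A|$ for every bounded open $A\subset U$. Here $|\cdot|$ denotes Lebesgue measure. Injectivity is not assumed.

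**Theorem 3.** *Let $n\ge1$, and let $\Phi$ be a finite method for all smooth Hamiltonians. Fix $H$ and $h$, and suppose that $\phi=\Phi_h^H$ is conservative on $U$. Suppose that for some $y_0\in U$ and some compact $F\subset U$,*

$$\phi(y_0)\ne y_0,\qquad \phi(y_0)\in\operatorname{int}\phi(F). \tag{2}$$

*Then there is $b\in C_c^\infty(U)$ such that $\Phi_h^{H+\lambda b}$ is not conservative on $U$ for any $\lambda\ne0$.*

To deduce Tupper's conjecture, take $H=|y|^2/2$, let $F$ be the closed unit ball, and let $U\supset F$. The compact set $\phi(F)\subset F$ has full measure in $F$, so it equals $F$. Consistency at a single point $y_0$ with $0<|y_0|<1$ then gives (2) for all small $h>0$.

Thus the conjecture is true for general Hamiltonians. Its analogue with a potential $b=b(x)$, which is what Tupper proved for $n=1$, is false for every $n\ge2$ by Theorem 1.

Theorem 4 in Section 4 extends the obstruction to modified invariants. Theorem 5 in Section 5 gives an obstruction for polynomial Hamiltonians of fixed degree.

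### Standard tools

We use two facts from [6, Chapters II, V and VI].

* **Splitting.** For every $k$, the time-$t$ flow of a finite sum of vector fields is approximated with error $O(t^{2k+1})$ by a palindromic composition of the flows of the summands, taken at times $a_lt$ with universal real $a_l$. This is the Suzuki–Yoshida construction.
* **Gauss methods.** The $k$-stage Gauss Runge–Kutta method has order $2k$, is symmetric and symplectic, and commutes with affine changes of variables.

In both cases the admissible step size and the error constant depend only on the size of a neighbourhood and on bounds there for the vector fields and their derivatives up to order $2k+2$.

We also use the planar splitting

$$X_H=\sum_{i=1}^nX_i,\qquad X_i=(Kp)_i\,\partial_{x_i}-\partial_iW\,\partial_{p_i}.$$

Each $X_i$ is divergence-free, conserves $H$, and is reversed by $R$.

Linear canonical changes $x=Ax'$, $p=A^{-\top}p'$ preserve the form (1) and commute with $R$. Replacing $(H,h)$ by $(-H,-h)$ if necessary, we may therefore assume that a definite $K$ is $I$.

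## 2. Methods in closed form

For a function of one variable, write

$$w[s,\sigma]=\int_0^1w'(s+\tau(\sigma-s))\,d\tau .$$

This divided difference is smooth. It equals $(w(\sigma)-w(s))/(\sigma-s)$ if $\sigma\neq s$, and $w'(s)$ otherwise, so it requires no quadrature.

### Proof of Theorem 2(a)

An indefinite nonsingular form has a basis of null vectors. Indeed, in a basis where it is diagonal with entries $\pm1$, the vectors $e_i\pm e_j$ with $e_i$ positive and $e_j$ negative are null and span the space. We may thus assume $K_{ii}=0$ for all $i$.

Then $(Kp)_i$ does not depend on $p_i$, so it is constant along $X_i$. Let $w$ be $W$ as a function of $x_i$ alone. The exact flow of $X_i$ is

$$x_i'=x_i+t(Kp)_i,\qquad p_i'=p_i-t\,w[x_i,x_i'].$$

A palindromic splitting of order at least $r$ built from these flows has all the properties in Theorem 1. If $W$ is a polynomial, each factor is polynomial, and its inverse is obtained by changing the sign of $t$.

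Over $\mathbb C$, every nonsingular form in $n\ge2$ variables has a null basis, so the same construction applies. ∎

These flows are of the type familiar in affine geometry from the hypersurfaces $uv=f(x)$ [8].

### Proof of Theorem 2(b)

Put $q=x_1+\mathrm ix_2$ and $z=p_1+\mathrm ip_2=|z|e^{\mathrm i\theta}$. Denote the remaining coordinates by $x_\perp,p_\perp$. The construction rests on the identity

$$dp_1\wedge dp_2=d(\tfrac12|z|^2)\wedge d\theta .$$

It shows that, for any smooth function $g$,

$$\big(x,\ p_\perp,\ H,\ \theta+g(|z|)\big)\ \text{ are coordinates on }D\text{ with constant Jacobian }\pm1. \tag{3}$$

Two momenta can therefore absorb an energy error without changing volume, much as Creutz's demon does in Monte Carlo simulation [3].

Write $z=a_++a_-$, where

$$a_\pm=\frac z2\Big(1\pm\mathrm i\sqrt{\Lambda^2/|z|^2-1}\Big)=\frac\Lambda2e^{\mathrm i(\theta\pm\gamma)},\qquad \gamma=\arccos\frac{|z|}\Lambda .$$

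Define $A_t^\pm$ to fix $x_\perp,p_\perp$ and to set

$$q'=q+ta_\pm,\qquad \varrho=|z|^2-2\big(W(x')-W(x)\big),\qquad z'=\frac{2a_\pm}{1\pm\mathrm i\sqrt{\Lambda^2/\varrho-1}} .$$

Then $|z'|^2=\varrho$, so $H$ is conserved, and $a_\pm$ is unchanged. In the coordinates (3) with $g=\pm\gamma$, the map translates $q$ by a vector depending only on the last coordinate. Hence $A^\pm_t$ is a volume-preserving local flow.

Let $L_t$ perform one drift–kick–drift Verlet step in $(x_\perp,p_\perp)$ with $q$ frozen, and then multiply $z$ by the positive number that restores $H$. In the coordinates (3) with $g=0$, this is simply the Verlet step with $q,H,\theta$ fixed. So $L_t$ preserves volume, is symmetric, and is consistent with $\sum_{i\ge3}X_i$. For $n=2$ it is the identity.

The method is

$$\Phi_h=A^+_{h/2}\circ A^-_{h/2}\circ L_h\circ A^-_{h/2}\circ A^+_{h/2}. \tag{4}$$

On compact subsets of $D$ it is defined and smooth, jointly in $h$ and the initial point, for small $h$. It conserves $H$ and volume and is symmetric. It is reversible because $a_\pm(-z)=-a_\pm(z)$ and the Verlet step is reversible.

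It remains to check consistency. Use the real inner product on $\mathbb C$. Along $A_t^+$ we have $\dot q=a_+$ and $\dot z=\dot a_-$. Since $|a_-|$ is constant, $a_-\cdot\dot z=0$. Conservation of energy then gives $a_+\cdot\dot z=-a_+\cdot\nabla_qW$. The same holds for $A^-_t$ with the signs exchanged. The sum of the two generators therefore satisfies

$$\dot q=z,\qquad a_\pm\cdot(\dot z+\nabla_qW)=0 .$$

As $0<2\gamma<\pi$, the vectors $a_\pm$ are linearly independent, so this sum is $X_1+X_2$. A smooth, consistent, symmetric method has order at least two. ∎

Suppose that $W$ is bounded below and $\Lambda^2>2(E-\inf W)$. The orbits meeting the codimension-two set $\{z=0\}$ fill a null set. Hence (4) converges with order two, on every finite time interval, for almost every initial point with $H\le E$.

## 3. Proof of Theorem 1

Only the case $K=I$ remains. We must remove the singularity of polar coordinates at $z=0$. Near that axis we use a second volume-preserving chart, which requires only the solution of one scalar equation. Both charts degenerate where $z$ and the force vanish together. We control that region by a scaling argument.

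### 3.1 A three-dimensional problem

Let $y=(s,z)\in\mathbb R\times\mathbb C$ with $z=u+\mathrm iv$. For $w\in C^\infty(\mathbb R)$ put

$$e=\tfrac12|z|^2+w(s),\qquad Y=u\,\partial_s-w'(s)\,\partial_u=\nabla e\times\nabla v .$$

For any function $G$, the field $\nabla e\times\nabla G$ acts on a function $f$ as the Jacobian $\partial(f,e,G)/\partial(s,u,v)$. Consequently, in any coordinates $(\xi,\eta,e)$ with constant Jacobian $\pm1$, it is a planar Hamiltonian field in $(\xi,\eta)$, with Hamiltonian $\mp G$ and parameter $e$.

Let $\varepsilon>0$ and set

$$m_0=\varepsilon,\qquad m_1=|z|,\qquad m_2=|w'(s)|,\qquad \rho=(m_0^2+m_1^2+m_2^2)^{1/2}.$$

Fix a smooth function $\beta$ that vanishes on $(-\infty,\frac14]$ and is positive elsewhere. Define

$$\chi_j=\frac{\beta(m_j^2/\rho^2)}{\sum_{l=0}^2\beta(m_l^2/\rho^2)},\qquad Y_j=\nabla e\times\nabla(v\chi_j).$$

The denominator is bounded below, since some $m_l^2/\rho^2$ lies in $[\frac13,1]$. We have $Y=Y_0+Y_1+Y_2$, and $Y_j=0$ wherever $m_j\le\rho/2$.

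Fix $k\ge1$. For the estimates we assume

$$|w^{(l)}|\le\tfrac1{100}\ \text{ on }\mathbb R,\qquad 2\le l\le 2k+4. \tag{5}$$

Then $m_1,m_2,\rho$ are $1$-Lipschitz. Until Section 3.4, constants depend only on $k$ and $\beta$. In particular they are independent of $w$ and $\varepsilon$.

### 3.2 Two charts and the elementary steps

Fix $j\in\{1,2\}$ and a point $y_0=(s_0,z_0)$. Put $\rho_0=\rho(y_0)$, and let $B$ be the open ball of radius $\rho_0/20$ about $y_0$. When $m_j(y_0)>0.4\rho_0$, we define $\kappa:B\to\mathbb R^2$ so that $(\kappa,e)$ is injective with constant Jacobian $\pm1$.

**The polar chart ($j=1$).** Here $|z|\ge0.35\rho_0$ on $B$. Take $\kappa=(s,\theta)$, with a continuous branch of $\theta=\arg z$. Then $(\kappa,e)$ is injective, and

$$ds\wedge d\theta\wedge de=-ds\wedge du\wedge dv. \tag{6}$$

**The turning-point chart ($j=2$).** On $J=[s_0-5\rho_0,s_0+5\rho_0]$, assumption (5) gives $|w'|\ge0.35\rho_0$. Let $\nu$ be the sign of $w'$ there. For $(s,z)\in B$ we have

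$$0\le e-w(s)=\tfrac12|z|^2\le0.56\rho_0^2.$$

Hence the equation

$$w(\sigma)=e \tag{7}$$

has exactly one root $\sigma=\sigma(e)$ in $J$. This root is smooth in $e$ and satisfies $|\sigma-s_0|<2\rho_0$. Set

$$\kappa=\xi+\mathrm i\eta=\frac{z}{\sqrt{|w[s,\sigma(e)]|}} .$$

This is smooth on all of $B$, including $z=0$, because $|w[s,\sigma]|\ge0.35\rho_0$.

From $\frac12|z|^2=(\sigma-s)w[s,\sigma]$ we obtain

$$\tfrac12|\kappa|^2=\nu\,(\sigma(e)-s).$$

Thus $(\kappa,e)$ determines $s$, and then $z$, so the chart is injective. Where $z\ne0$, we have $\arg\kappa=\theta$, and (6) gives

$$d\xi\wedge d\eta\wedge de=-\nu\,ds\wedge d\theta\wedge de=\nu\,ds\wedge du\wedge dv .$$

By continuity the Jacobian equals $\nu$ throughout $B$.

**The step $\Psi^j_t$.** If $m_j(y_0)\le0.4\rho_0$, put $\Psi_t^j(y_0)=y_0$. Otherwise apply the $k$-stage Gauss method, with coefficients $(a_{ll'},b_l)$, to $Y_j$ in the chart. Explicitly, find $y_1,\dots,y_k,y_+\in B\cap\{e=e(y_0)\}$ such that

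$$\kappa(y_l)=\kappa(y_0)+t\sum_{l'}a_{ll'}(Y_j\kappa)(y_{l'}),\qquad
\kappa(y_+)=\kappa(y_0)+t\sum_lb_l(Y_j\kappa)(y_l), \tag{8}$$

and put $\Psi^j_t(y_0)=y_+$. For arbitrary $w$, the step is declared undefined unless these equations make sense and have a unique solution. For $j=2$ we also require (7), with $e=e(y_0)$, to have a unique root in $J$.

Since $Y_je=0$, the root $\sigma$ is a single constant in (8). The equations therefore involve only $w,w',w''$ at $\sigma$ and at the $s$-coordinates of $y_0,\dots,y_k,y_+$. A solution for $w$ is also a solution for any potential with the same data at these $k+3$ points. By the uniqueness requirement, $\Psi_t^j$ is a finite method.

### 3.3 Uniform estimates

**Lemma 1.** *There are $t_0,C>0$ such that, under (5), the following holds for $|t|\le t_0$ on $\{\rho<0.9\}$. The map $\Psi_t^j$ is defined and smooth, also in any parameters on which $w$ depends smoothly. It preserves $e$ and has Jacobian $1$. It is symmetric, and reversible under $z\mapsto-z$. Moreover*

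$$|\Psi_t^j(y)-\exp(tY_j)(y)|\le C\rho(y)|t|^{2k+1}.$$

*Proof.* **Scaling.** Given $y_0$ with $\rho_0\le1$, set

$$\hat s=\frac{s-s_0}{\rho_0},\qquad \hat z=\frac z{\rho_0},\qquad \hat w(\hat s)=\frac{w(s)-w(s_0)}{\rho_0^2},\qquad \hat\varepsilon=\frac\varepsilon{\rho_0}.$$

Since $\hat w^{(l)}=\rho_0^{l-2}w^{(l)}$, assumption (5) persists. Each $m_l$ is divided by $\rho_0$, so the cutoffs are unchanged. Each $Y_l$ is carried to the corresponding field for $(\hat w,\hat\varepsilon)$, with no change of time. Both charts change by affine maps, which commute with the Gauss method.

We may therefore assume $\rho_0=1$. Then $0.95\le\rho\le1.05$ on $B$, and $Y_0,Y_1,Y_2$ are uniformly bounded in $C^{2k+2}(B)$. Undoing the scaling gives, for later use,

$$|Y_l|\le C\rho\quad\text{on }\{\rho\le1\},\qquad l=0,1,2. \tag{9}$$

**Existence and accuracy.** Suppose $m_j(y_0)>0.4$. By (5) and the lower bounds in Section 3.2, the derivatives of the chart $(\kappa,e)$ of orders $1,\dots,2k+3$ are uniformly bounded. Its Jacobian is $\pm1$, so the same holds for its inverse. Its image therefore contains a ball of fixed radius about the image of $y_0$, and the transformed field is uniformly bounded in $C^{2k+2}$.

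In the chart, every solution of (8) lies within $C|t|$ of the centre of that ball. For uniformly small $t$, the contraction principle thus gives exactly one solution in $B$. It satisfies the stated error estimate by the order of the Gauss method. Decreasing $t_0$, we may assume that the stages and $y_+$ lie within $\rho_0/1000$ of $y_0$.

If $m_j(y_0)<0.42$, then $m_j\le0.47<\rho/2$ on $B$, so $Y_j=0$ there. Both branches of the definition then return $y_0$, as does the exact flow. Thus $\Psi_t^j$ is the identity on the open set $\{m_j<0.42\rho\}$, and all assertions hold there.

**Geometric properties.** Suppose $m_j(y_0)\ge0.42\rho_0$. Every point within $\rho_0/1000$ of $y_0$ uses the second branch of the definition. Its chart agrees with that of $y_0$ on the overlap, up to a multiple of $2\pi$ in $\theta$. For $j=2$ this holds because the root of (7) lies in both intervals $J$.

Near $y_0$, the map is therefore a single Gauss map written in a single chart. It is smooth, also in parameters, by the implicit function theorem. In the chart it fixes $e$ and preserves area on each level, so its Jacobian is $1$. The point $y_+$ uses the same chart, so symmetry of the Gauss method and uniqueness give $\Psi_{-t}^j(y_+)=y_0$.

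Finally, the rotation $z\mapsto-z$ preserves $e$ and each $m_l$, reverses $Y_j$, and is affine in the charts. This gives reversibility. ∎

Take a palindromic splitting of order $2k$ for $Y_1+Y_2$, and replace each flow by the corresponding $\Psi^j$. Call the result $S_t$. Each factor changes $\rho$ by a factor $1+O(t)$. Hence $S_t$ is defined on $\{\rho<\frac12\}$ for uniformly small $t$, and it inherits the geometric properties in Lemma 1.

Applying the splitting estimate and Lemma 1 in the scaled variables gives

$$|S_t(y)-\exp(t(Y_1+Y_2))(y)|\le C\rho(y)|t|^{2k+1}.$$

The omitted field $Y_0$ vanishes unless $\rho<2\varepsilon$, so $|Y_0|\le C\varepsilon$ on $\{\rho\le1\}$ by (9). The field $Y$ is $1$-Lipschitz. Gronwall's inequality now yields

$$|S_t(y)-\exp(tY)(y)|\le C\big(|t|^{2k+1}+\varepsilon|t|\big)\qquad\text{for }\rho(y)<\tfrac12. \tag{10}$$

### 3.4 Assembly

Set $\Phi_0=\mathrm{id}$. For $h\ne0$ choose

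$$k=r+1,\qquad c=|h|^{1/2},\qquad\varepsilon=|h|^k .$$

For each index $i$ fix an index $i'\ne i$. This is where $n\ge2$ is used. Freeze all variables except $x_i,p_i,p_{i'}$, and put

$$s=x_i,\qquad z=c\,(p_i+\mathrm ip_{i'}),\qquad w(s)=c^2W(x).$$

Then $X_i=Y/c$, and $e-c^2H$ depends only on frozen variables. For a fixed real $a$, let $T_{i,a}$ be the map $S_{ah/c}$, written in the variables $(x,p)$.

Suppose first that $W$ has compact support and $|p|$ is bounded. For small $h$, assumption (5) holds, $\rho=O(c)$, and $ah/c=O(c)$. So $T_{i,a}$ is defined and smooth, and it conserves $H$. Its derivative is block triangular with determinant $1$. By (10),

$$|T_{i,a}-\exp(ahX_i)|\le Cc^{-1}|h|^{k+1/2}=C|h|^{r+1}. \tag{11}$$

Take a palindromic splitting of order at least $r$ for $\sum_iX_i$. Define $\Phi_h$ by replacing each factor $\exp(ahX_i)$ with $T_{i,a}$. There is a fixed number of factors, and the exact flows are uniformly Lipschitz. Hence (11) gives

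$$|\Phi_h-\varphi_h|\le C|h|^{r+1}.$$

Finiteness, smoothness and both conservation laws pass to the composition. So do symmetry and reversibility, because the composition is palindromic and $c,\varepsilon$ depend only on $|h|$.

For general $W$ and bounded $\Omega$, multiply $W$ by a cutoff equal to $1$ on a fixed neighbourhood of the closure of the projection of $\Omega$. All positions in the balls $B$ and intervals $J$ used in a step lie within $O(c)$ of the initial position. For small $h$ the cutoff therefore affects neither the equations nor the uniqueness of their solutions. This proves Theorem 1. ∎

## 4. General Hamiltonians

Like Tupper, we perturb $H$ by a bump function that the method fails to detect. In higher dimensions the bump must be undetected from a whole sphere of initial points, although the sets $Q$ have no regularity. Baire's theorem makes this possible.

**Lemma 2.** *Let $V_0\subset\mathbb R^d$ be open and nonempty, let $\psi:V_0\to\mathbb R^d$ be continuous, and let $Q(y)\subset\mathbb R^d$ be finite for each $y\in V_0$. There is a nonempty open $V\subset V_0$ such that*

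$$Q(y)\cap\psi(V)\subset\{\psi(y)\}$$

*for a dense set of $y\in V$.*

*Proof.* Let $\delta(y)\in(0,\infty]$ be the distance from $\psi(y)$ to $Q(y)\setminus\{\psi(y)\}$. The sets $\{\delta>1/l\}$, $l\in\mathbb N$, cover $V_0$. By Baire's theorem, one of them is dense in some nonempty open $V$. Shrink $V$ until $\operatorname{diam}\psi(V)<1/l$. ∎

### Proof of Theorem 3

Under a conservative map, the images of disjoint open sets meet in a null set, by additivity of volume. We use this twice.

**Choice of the bump.** Let $O_0=\operatorname{int}\phi(F)$. By (2), the point $y_0$ has an open neighbourhood $V_0\subset U$ with

$$\phi(V_0)\subset O_0,\qquad \phi(V_0)\cap V_0=\emptyset.$$

Apply Lemma 2, with $\psi=\mathrm{id}$ and the sets $Q(y)$ of the method, to obtain $V\subset V_0$.

The set $O=O_0\setminus\phi(F\setminus V)$ is open and contained in $\phi(V)$. To see that it is nonempty, take a ball $B_1$ with $\bar B_1\subset V$. Then $\phi(B_1)\subset O_0$ has positive measure, and it meets $\phi(U\setminus\bar B_1)\supset\phi(F\setminus V)$ in a null set.

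We can therefore choose an open ball $B$ with $\bar B\subset V$ and $\phi(\bar B)\subset O$. Take $b\in C_c^\infty(B)$ with $\int b>0$. Let $\tilde H=H+\lambda b$, and suppose that $\tilde\phi=\Phi_h^{\tilde H}$ is conservative on $U$.

**The maps agree around $B$.** For a dense set of $y\in V\setminus\bar B$, the set $Q(y)$ misses $\bar B$, and so $\tilde\phi(y)=\phi(y)$. By continuity, $\tilde\phi=\phi$ on $V\setminus B$.

**The images of $B$ agree up to null sets.** The open set $S=O\setminus\phi(\bar B)$ lies in

$$\phi(V\setminus\bar B)=\tilde\phi(V\setminus\bar B).$$

Hence the open set $B\cap\tilde\phi^{-1}(S)$ has null image, and must be empty. The connected set $\tilde\phi(\bar B)$ thus lies in the union of the disjoint closed sets $\phi(\bar B)$ and $\mathbb R^{2n}\setminus O$. It contains $\phi(\partial B)$, so

$$\tilde\phi(\bar B)\subset\phi(\bar B).$$

Comparison with slightly larger balls gives $|\phi(\bar B)|=|B|$. Thus both $\phi(B)$ and $\tilde\phi(B)$ have full measure in $\phi(\bar B)$.

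**Comparison of energies.** Apply volume conservation to the sets $B\cap\{H<E\}$. It shows that $H$ has the same distribution on $B$ as on $\phi(B)$. The same holds for $\tilde H$ and $\tilde\phi$. Since $\tilde H=H$ on $\phi(\bar B)$,

$$\int_B\tilde H=\int_{\phi(\bar B)}\tilde H=\int_{\phi(\bar B)}H=\int_BH .$$

Therefore $\lambda\int b=0$, and $\lambda=0$. ∎

### Modified invariants

Let $j^kH(y)$ denote the list of derivatives of $H$ at $y$ of order at most $k$. A *stage formula* is an expression

$$L_h[H](y)=\ell\big(h,y,j^kH(\psi_1),\dots,j^kH(\psi_m)\big),$$

$$\psi_i=y+h\,f_i\big(h,y,j^kH(\psi_1),\dots,j^kH(\psi_m)\big),$$

where $\ell$ and the $f_i$ are smooth near $\{h=0\}$. For small $h$, the stages $\psi_i$ are determined by the implicit function theorem.

A *modified energy* is a stage formula $\mathcal E$ with $\mathcal E_0[H]=H$ for all $H$. A *modified density* is a stage formula $\mu$ with $\mu_0[H]=1$ for all $H$. The invariants of Kahan's method [1] are examples:

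$$H+\tfrac h3\nabla H^\top\big(I-\tfrac h2DX_H\big)^{-1}X_H,\qquad \det\big(I-\tfrac h2DX_H\big)^{-1}.$$

**Theorem 4.** *Let $n\ge1$. Fix a modified energy $\mathcal E$, a modified density $\mu$, a smooth $H$, and an open ball $U$ whose centre $y_0$ satisfies $X_H(y_0)\neq0$. No finite method has both of the following properties.*

1. *$\Phi_h^H=\mathrm{id}+hX_H+o(h)$ uniformly on $U$.*
2. *For each small $h>0$ and each $b\in C_c^\infty(U)$, and for all sufficiently small $|\lambda|$, the map $\Phi_h^{H+\lambda b}$ is defined, continuous and injective on $U$, and it preserves the function $\mathcal E_h[H+\lambda b]$ and the measure $\mu_h[H+\lambda b]\,dy$.*

*Proof.* Suppose such a method exists. The product $L=\mu\mathcal E$ is a stage formula with $L_0[H]=H$ for all $H$, and the method preserves the signed measure $L\,dy$.

For small $h$, the stage maps $y\mapsto\psi_i(y)$ for $H$ are embeddings of $\bar U$ and satisfy $|\psi_i(y)-y|\le Mh$ for some $M$. Implicit differentiation gives

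$$\frac d{d\lambda}\Big|_{\lambda=0}L_h[H+\lambda b]=\sum_iP_i(b\circ\psi_i), \tag{12}$$

where the $P_i$ are linear differential operators with coefficients smooth in $(h,y)$. Put $a_i=P_i^*1$, where $P_i^*$ is the formal adjoint. At $h=0$ we have $\sum_iP_i=\mathrm{id}$. Hence $\sum_ia_i>0$ on $U$ for small $h$.

Choose an integer $N$ with $N|X_H(y_0)|>2M$. Fix a small $h$ and write $\phi=\Phi_h^H$. By property 1, $|\phi^N(y_0)-y_0|>2Mh$. So $y_0$ has an open neighbourhood $V$ such that $\phi^l(V)\subset U$ for $0\le l\le N$, each $\psi_i(V)\subset U$, and

$$\psi_i(V)\cap\psi_j(\phi^N(V))=\emptyset\quad\text{for all }i,j. \tag{13}$$

We now pass to smaller nonempty open sets $V$ three times.

* First, arrange that any two $\psi_i$ either coincide on $V$ or have disjoint images.
* Next, since $\sum_ia_i>0$, arrange that one class $\mathcal I$ of coinciding maps has $a:=\sum_{i\in\mathcal I}a_i>0$ on $V$. Call the common map $\psi$.
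* Finally, apply Lemma 2 to $\psi$, taking for $Q(y)$ the union of the finite sets used in the first $N$ steps from $y$.

Choose an open ball $B$ with $\bar B\subset V$, and a nonzero smooth $b\ge0$ with compact support in $\psi(B)$. Let $\tilde\phi=\Phi_h^{H+\lambda b}$ with $\lambda$ small.

We claim that, for $l\le N$, the iterate $\tilde\phi^l$ is defined on $V$, equals $\phi^l$ on $V\setminus B$, and maps $B$ onto $\phi^l(B)$. If this holds for $l-1$, then $\tilde\phi^{l-1}(V)\subset U$, so $\tilde\phi^l$ is defined and continuous on $V$. It equals $\phi^l$ on a dense subset of $V\setminus\bar B$ by finiteness, and hence on $V\setminus B$. By invariance of domain and the Jordan–Brouwer theorem, both images of $B$ are the bounded component of the complement of $\phi^l(\partial B)$. This proves the claim by induction.

Consequently

$$\int_BL_h[H+\lambda b]=\int_{\phi^N(B)}L_h[H+\lambda b].$$

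Differentiate at $\lambda=0$. By (12) and (13), the right side has derivative zero. By (12) and integration by parts, the left side has derivative $\int_Ba\,(b\circ\psi)>0$. This is a contradiction. ∎

The grid-based approximate energy of [2] is not a stage formula, so that construction is consistent with Theorem 4.

## 5. Polynomial Hamiltonians

A polynomial of known degree is determined by finitely many values, so Section 4 does not apply to such a class. For polynomial Hamiltonians, however, Runge–Kutta methods, birational methods and their compositions are given by algebraic functions. They meet a different obstruction.

**Theorem 5.** *Let $d\ge2n+2$. For Lebesgue-almost every real polynomial $H$ of degree $d$ on $\mathbb R^{2n}$, the following holds. If $\phi:U\to\mathbb R^{2n}$ is real-analytic on a connected open set, has algebraic components, and satisfies $H\circ\phi=H$ and $\det D\phi=1$, then $\phi$ is the identity.*

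We use the following known consequence of big monodromy [12]. For a smooth projective hypersurface $Z$ of odd dimension $m$ and degree at least $3$, outside a countable union of proper subvarieties of the parameter space, $H^m(Z,\mathbb Q)$ has no nonzero proper sub-Hodge structure. Correspondences preserving a holomorphic volume form, which appear in the proof, were studied by Voisin [15].

*Proof.* Put $m=2n-1$, and let $Z_E\subset\mathbb P^{2n}(\mathbb C)$ be the closure of $\{H=E\}$. The real points of the exceptional set of parameters have measure zero. By Fubini's theorem, for almost every $H$, the hypersurface $Z_E$ is smooth with irreducible $H^m(Z_E,\mathbb Q)$ for almost every $E$. Fix such $H$ and $E$, and a point of $U\cap\{H=E\}$.

Extend $\phi$ holomorphically near this point. The graph of its restriction to a small connected piece of $Z_E$ has an irreducible Zariski closure of dimension $m$ in $Z_E\times Z_E$. Let $\Gamma$ be a smooth projective resolution of that closure, with projections $\pi_1,\pi_2$.

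Since $d-2n-1\ge1$, adjunction shows that

$$\omega=\operatorname{Res}\frac{dy_1\wedge\dots\wedge dy_{2n}}{H-E}$$

and all the forms $y_i\omega$ are holomorphic on $Z_E$. Conservation of energy and volume gives $\phi^*\omega=\omega$, so $\pi_1^*\omega=\pi_2^*\omega$. Therefore the morphism of Hodge structures

$$\pi_1^*-\pi_2^*:H^m(Z_E,\mathbb Q)\to H^m(\Gamma,\mathbb Q)$$

has nonzero kernel. By irreducibility it is zero.

Holomorphic forms on $\Gamma$ inject into cohomology, so $\pi_1^*(y_i\omega)=\pi_2^*(y_i\omega)$ for every $i$. Thus $y_i\circ\phi=y_i$ on the chosen piece of $Z_E$. The points to which this argument applies are dense in $U$, so $\phi=\mathrm{id}$. ∎

## 6. Scope

The error estimate in Theorem 1 is in the supremum norm, which suffices for convergence of order $r$. We do not claim that the method for definite $K$ is smooth in $h$ at $h=0$, or that it is efficient. The simple scheme (4) is the natural candidate for computation.

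For definite $K$ our real methods are not birational. Theorem 2(a) removes the degree restriction of [10] for indefinite $K$, and for every $K$ over $\mathbb C$. We leave open whether real birational methods with a conserved energy and measure exist for definite $K$, $n\ge2$ and general potentials of degree greater than four.
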